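\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\wt}{\widetilde}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Oc}{\mathcal O}
\newcommand{\disp}{\operatorname{disp}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}

\title{Sharp bounds on the dispersion: random points in the cube and arbitrary points on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find how many independent uniform points are needed to meet every axis-parallel box of volume $\eps$ in $[0,1]^d$. The threshold is $(1+o(1))(2d\ln\ln(1/\eps)+\ln(1/\eps))/\eps$ as $\eps\to0$, uniformly in $d$. This is the optimal form of a theorem of Litvak and Livshyts. In the periodic setting we obtain matching bounds for arbitrary point sets: the inverse of the minimal dispersion has order $d\ln d/\eps$ whenever $\eps\le\exp(-\ln^{1.01}d)$, and order $d$ when $\eps$ is fixed.
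\end{abstract}

\section{Introduction}

The dispersion of a finite subset of the unit cube is the volume of its largest box-shaped hole. The problem of making it small with few points goes back to Rote and Tichy \cite{RT}; its history and applications are surveyed in \cite{LL,W}. Litvak and Livshyts \cite{LL} proved upper bounds on the cube and on the torus in which the dimension and the volume are both free. Logarithmic gaps remained in each case. We close the gap for random points in the cube, including the leading constant, and the gap for arbitrary points on the torus for all small volumes.

\subsection{Notation}

The symbol $|\cdot|$ stands for cardinality or volume, and $[d]=\{1,\dots,d\}$. A \emph{box} is a product of $d$ subintervals of $[0,1]$. A \emph{periodic box} is a product of $d$ arcs of the circle $\mathbb R/\mathbb Z$. For a finite set $P$, let $\disp(P)$ and $\wt\disp(P)$ be the suprema of the volumes of the boxes and of the periodic boxes that miss $P$. These do not depend on whether endpoints are included. Their infima over $n$-point sets are $\disp^*(n,d)$ and $\wt\disp{}^*(n,d)$, and
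$$
N(\eps,d)=\min\{n:\disp^*(n,d)\le\eps\},\qquad \wt N(\eps,d)=\min\{n:\wt\disp{}^*(n,d)\le\eps\}.
$$
Thus $N\le\wt N$. Constants $C,c,\dots$ are positive, and absolute unless stated otherwise.

\subsection{Known results}

Improving on \cite{Rud,L}, Litvak and Livshyts \cite{LL} showed that for $d\ge2$ and $\eps\le1/2$,
\begin{equation}\label{ll}
N(\eps,d)\le 12e\,\frac{4d\ln\ln(8/\eps)+\ln(1/\eps)}{\eps},
\end{equation}
and that independent uniform points achieve this with high probability. By Hinrichs, Krieg, Kunsch and Rudolf \cite{HKKR}, at least $c(d+\ln(1/\eps))/\eps$ such points are needed. This leaves open whether random points require the double logarithm.

More is known for other point sets. Arman and Litvak \cite{AL} proved
\begin{equation}\label{al}
N(\eps,d)\le \frac{16e\,d\ln\ln(8/\eps)}{\eps}.
\end{equation}
Bukh and Chao \cite{BC} placed $\lim_{\eps\to0}\eps N(\eps,d)$ between $cd$ and $Cd^2\ln d$, and suggested $d\ln d$ as its order. Recently Wengiel \cite{W} found the order of $N(d^{-\alpha},d)$ for each fixed $\alpha>0$, and proved
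\begin{equation}\label{we}
N(\eps,d)\le\frac{2d\ln d+Cd\ln\ln(3d)}{\eps},\qquad
N(\eps,d)\le \frac{Cd}{\eps}\ln\Big(2+\frac{\ln(2/\eps)}{\ln(2d)}\Big).
\end{equation}

\subsection{New results}

Our first theorem gives the exact threshold behind (\ref{ll}).

\begin{thm}\label{cube}
For every $\eta\in(0,1)$ there is $\eps_0>0$ such that the following holds for all $\eps\le\eps_0$ and all $d\ge2$. Put
$$
\Phi=2d\ln\ln(1/\eps)+\ln(1/\eps),
$$
and let $P$ consist of $n$ independent uniform points of $[0,1]^d$.
\begin{itemize}
\item[(i)] If $n\ge(1+\eta)\Phi/\eps$, then $\disp(P)\le\eps$ with probability at least $1-e^{-\eta\Phi/2}$.
\item[(ii)] If $n\le(1-\eta)\Phi/\eps$, then $\disp(P)>\eps$ with probability at least $1-\eta$.
\end{itemize}
Moreover, $N(\eps,d)\le(2+\eta)\,d\ln\ln(1/\eps)/\eps$.
\end{thm}

\noindent{\bf Remarks. 1.} By (ii), both terms of (\ref{ll}) are necessary for random points, and their optimal coefficients are $2$ and $1$.

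\smallskip\noindent{\bf 2.} For $\eps=\exp(-d^s)$ with fixed $0<s<1$, the last assertion gives $(2s+o(1))d\ln d/\eps$. The explicit constants in (\ref{al}) and (\ref{we}) give $\min\{16es,2\}$ in place of $2s$. For arbitrary sets in the cube our gain is only in the constant, and we do not settle the question of Bukh and Chao. We do settle its periodic version.

\subsection{Dispersion on the torus}

To our knowledge, the best previous bounds are
\begin{equation}\label{oldtor}
\frac d\eps\le\wt N(\eps,d)\le\frac{8ed\,(\ln(2d)+\ln\ln(e/\eps))}{\eps}.
\end{equation}
The lower bound is due to Ullrich \cite{U}. The upper bound is from \cite{AL}, and improves the bound $C(d\ln d+\ln(1/\eps))/\eps$ of \cite{LL}. There is also a bound $C_d/\eps$ with $C_d$ exponential in $d$ \cite{BC}. We improve both sides of (\ref{oldtor}).

\begin{thm}\label{torus}
Let $d\ge2$, $\eps\in(0,1/2]$ and $\theta\in(0,1)$. Then
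$$
c_\theta\,\frac d\eps\,\min\Big\{\ln d,\ \ln^\theta\frac1\eps\Big\}\ \le\ \wt N(\eps,d)\ \le\ C\,\frac d\eps\,\min\Big\{\ln d,\ \ln\frac1\eps\Big\},
$$
where $c_\theta>0$ depends only on $\theta$. In particular,
$$
\frac{c\,d\ln d}{\eps}\le\wt N(\eps,d)\le\frac{C\,d\ln d}{\eps}\qquad\text{whenever }\ \eps\le\exp(-\ln^{1.01}d).
$$
\end{thm}

\noindent{\bf Remarks. 1.} In terms of the minimal dispersion, $\wt\disp{}^*(n,d)$ has order $d\ln d/n$ for every $d\ge2$ and all large $n$, with absolute constants.

\smallskip\noindent{\bf 2.} For fixed $\eps$ the order is $d$, although periodic boxes have superlinear VC dimension \cite{GLM}. For $\eps$ between these two regimes our bounds still differ by a factor $\ln^{o(1)}(1/\eps)$.

\smallskip\noindent{\bf 3.} The bound $Cd\ln d/\eps$ adapts the number field method of Wengiel \cite[Section~8]{W} to periodic boxes. The lower bound is the hardest part. It starts from the idea in \cite{U}: pass to a box containing few points, then exclude these points using the other coordinates. There each coordinate excludes one point. We make it exclude about $\ln d$ points by deleting an arc of length about $1/d$. This is a covering problem, which we solve by a form of R\"odl's nibble; compare \cite{ABKV} for edges of logarithmic size and \cite{FGKMT} for reweighting with one edge from each class. The obstacle is that two points may be near each other in many coordinates. Pairs that are near in a fairly large share of the coordinates are handled together (Section~\ref{cov}). The remaining troublesome pairs are eliminated with thin slabs (Section~\ref{low}).

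\section{Preliminaries}

As in \cite{LL}, a family $\Nc$ of boxes of volume at least $\delta$ is a \emph{$\delta$-approximation} for the boxes of volume at least $\eps$ if each of the latter contains a member of $\Nc$.

We use Chernoff's bound in the following form. If $S$ is a sum of independent variables with values in $[0,a]$, then $\Prob(S\le(1-t)\E S)\le\exp(-t^2\E S/(2a))$ for $0<t<1$. We also use two facts from \cite{H}. If $S$ counts the successes in $m$ draws without replacement from a population with success proportion $p$, then
\begin{equation}\label{hoef}
\E z^S\le(1-p+pz)^m\quad(z>0),\qquad \Prob(|S/m-p|\ge t)\le2e^{-2mt^2}.
\end{equation}
The next inequality is due to Boucheron, Lugosi and Massart \cite{BLM}.

\begin{lemma}\label{blm}
Let $Z$ be a bounded function of independent variables $X_1,\dots,X_n$. Let $Z_i$ be its value after $X_i$ is replaced by an independent copy. If $\sum_i\E\big((Z-Z_i)_+^2\mid X_1,\dots,X_n\big)\le v$ almost surely, then $\Prob(Z\ge\E Z+t)\le e^{-t^2/(4v)}$ for $t\ge0$.
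\end{lemma}

Finally, we need a covariance estimate.

\begin{lemma}\label{covlem}
Let $\xi_1,\dots,\xi_d$ be independent random subsets of a finite set. Let $F$ be a function of $(\xi_j\cap A)_j$ and $G$ a function of $(\xi_j\cap A')_j$, with $|F|,|G|\le1$. Then
$$
|\Cov(F,G)|\le4\sum_{q\in A,\,q'\in A'}\ \sum_{j=1}^d\big(\Prob(q,q'\in\xi_j)+\Prob(q\in\xi_j)\Prob(q'\in\xi_j)\big).
$$
\end{lemma}

\begin{proof}
Given $\xi_1,\dots,\xi_{j-1}$, let $f$ and $g$ be the conditional expectations of $F$ and $G$ as functions of $\xi_j$. By orthogonality of martingale differences, $\Cov(F,G)$ is the sum over $j$ of the expected conditional covariances of $f$ and $g$. The function $f$ equals a constant $f_0\in[-1,1]$ when $\xi_j$ misses $A$, and $g$ equals a constant $g_0\in[-1,1]$ when $\xi_j$ misses $A'$. Now use $\Cov(f,g)=\E(f-f_0)(g-g_0)-\E(f-f_0)\,\E(g-g_0)$.
\end{proof}

\section{Cardinality of approximating sets}

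In this section $T=\ln(1/\eps)$, and $o(1)$ refers to $\eps\to0$ with $\eta$ fixed, uniformly in $d$.

Fix $\tau>0$. An \emph{interval of level} $k\ge0$ is a subinterval of $[0,1]$ of length $e^{-k\tau}$ whose left endpoint is a multiple of $\tau e^{-k\tau}$. There are $\nu_k=1+\lfloor(e^{k\tau}-1)/\tau\rfloor$ of them. Since $x/(1+x)\le1-e^{-x}\le x$,
\begin{equation}\label{nu}
\frac{k\,e^{k\tau}}{1+k\tau}\le\nu_k\le(k+1)e^{k\tau}.
\end{equation}
Products of these intervals give both an approximation and a packing.

\begin{prop}\label{approx}
For some $\delta=(1-o(1))\eps$, the boxes of volume at least $\eps$ have a $\delta$-approximation $\Nc$ with $|\Nc|\le\delta^{-1}\exp((2+o(1))d\ln T)$.
\end{prop}

\begin{proof}
Take $\tau=1/(d\ln T)$ and $\delta=e^{-2d\tau}\eps$. For an interval of length $\ell$, choose $k$ with $\ell e^{-2\tau}<e^{-k\tau}\le\ell e^{-\tau}$. Since $(1+\tau)e^{-k\tau}<\ell$, it contains an interval of level $k$. So we may take for $\Nc$ all products whose levels sum to at most $m=\lfloor T/\tau+2d\rfloor$. By (\ref{nu}),
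$$
\delta|\Nc|\le\sum_{k_1+\dots+k_d\le m}\ \prod_i(k_i+1)=\binom{m+2d}{2d}\le(CT\ln T)^{2d}.\qedhere
$$
\end{proof}

\begin{prop}\label{pack}
Assume $T\le d\ln^2T$ and $\eps\le\eps_1\le2\eps$, and put $\zeta=\ln^{-5}T$. There is a family of at least $e^{(1-o(1))\Phi}$ boxes of volume $\eps_1$ whose pairwise intersections have volume at most $\zeta\eps_1$.
\end{prop}

\begin{proof}
The assumption forces $d\to\infty$. Let $T_1=\ln(1/\eps_1)$, $m=\lceil dT_1\rceil$ and $\tau=T_1/m\in[1/(2d),1/d]$. Consider the products whose levels sum to exactly $m$. They have volume $\eps_1$. By (\ref{nu}) and the AM--GM inequality, their number is at least
$$
\frac{e^{T_1}}{(1+T_1/d)^d}\sum_{k_1+\dots+k_d=m}\ \prod_ik_i
=\frac{e^{T_1}}{(1+T_1/d)^d}\binom{m+d-1}{2d-1}
\ge\frac{e^{T_1}(T_1/2)^{2d-1}}{(1+\ln^2T)^d}=e^{(1-o(1))\Phi}.
$$
Fix one of them, $\prod I_i$, and suppose that $\prod I_i'$ meets it in volume greater than $\zeta\eps_1$. Put
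$$
y_i=\ln\frac{|I_i||I_i'|}{|I_i\cap I_i'|^2},\qquad z_i=\lceil y_i/\tau\rceil .
$$
Then $\sum y_i\le2\ln(1/\zeta)$, so $\sum z_i\le z$ for an integer $z=O(d\ln\ln T)$. The levels of $I_i$ and $I_i'$ differ by at most $z_i$. Their left endpoints differ by at most $(e^{y_i}-1)|I_i'|\le\tau z_ie^{\tau z_i}|I_i'|$. Given $z_i$, this leaves at most $(2z_i+1)^2e^{\tau z_i}$ choices of $I_i'$. So there are at most
$$
\binom{z+d}{d}(1+2z/d)^{2d}e^{\tau z}=e^{o(\Phi)}
$$
choices of $\prod I_i'$. A greedy selection finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cube}]
Take $\Nc$ from Proposition~\ref{approx}. The expected number of its members missed by $P$ is at most $|\Nc|e^{-\delta n}$, which gives (i). For a suitable $n=(2+o(1))d\ln T/\eps$ this expectation is at most $1/\delta$. Adding one point in each missed member, as in \cite{AL}, gives the last assertion.

For (ii), put $\eps_1=(1+\eta/2)\eps$, so that $n\eps_1\le(1-\eta/2)\Phi$. If $T>d\ln^2T$, then $\Phi=(1+o(1))T$. Among $\lfloor1/\eps_1\rfloor$ disjoint boxes of volume $\eps_1$, the expected number of empty ones tends to infinity. The emptiness events are pairwise negatively correlated, so Chebyshev's inequality applies.

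Now let $T\le d\ln^2T$, so that $\Phi\le2d\ln^2T$. We combine a weak second moment bound with concentration, following an idea of Frieze \cite{F}. Let $X$ count the empty boxes in the family of Proposition~\ref{pack}. Then $\E X\ge1$, and
$$
\frac{\E X^2}{(\E X)^2}\le1+\Big(\frac{1-2\eps_1+\zeta\eps_1}{(1-\eps_1)^2}\Big)^n\le e^{2\zeta\Phi+1}.
$$
Hence $Z=\min\{\disp(P),\eps_1\}$ satisfies $\Prob(Z=\eps_1)\ge e^{-2\zeta\Phi-1}$.

Given $P$, choose an empty open box of volume $Z$ and resample one point. The new point falls in the box with probability $Z$. In that case let $y$ be its least distance to a facet, each distance being measured relative to the corresponding side. Moving that facet leaves an empty box of volume $(1-y)Z$. Since $\Prob(y>t)\le e^{-2dt}$, we have $\E y^2\le1/(2d^2)$. So Lemma~\ref{blm} applies with $v=\Phi\eps_1^2/(2d^2)\ge n\eps_1^3/(2d^2)$. Taking $t=\eps_1-\E Z$ gives
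$$
(1-\E Z/\eps_1)^2\le2\Phi(2\zeta\Phi+1)/d^2=o(1).
$$
Markov's inequality for $\eps_1-Z$ now yields $\Prob(Z\le\eps)=o(1)$.
\end{proof}

\section{Upper bounds on the torus}

The upper bound in Theorem~\ref{torus} follows from the next two propositions, the second with $\delta=1/2$.

\begin{prop}
For $d\ge2$ and $\eps\le1/2$ one has $\wt N(\eps,d)\le Cd\ln d/\eps$.
\end{prop}

\begin{proof}
Since $\wt N$ is nondecreasing in $d$, we may assume that $d$ is a power of two. The field $K=\mathbb Q(\cos(\pi/2d))$ is totally real of degree $d$. Its ring of integers $\Oc$ has the basis consisting of $1$ and $2\cos(k\pi/2d)$, $1\le k<d$ (see \cite[Chapter~2]{Wa}). The real embeddings make $\Oc$ a lattice in $\mathbb R^d$, closed under coordinatewise multiplication. For $0\ne\alpha\in\Oc$, the norm $\prod|\alpha_i|$ is the index of $\alpha\Oc$ in $\Oc$. The basis vectors lie in $[-2,2]^d$. So $\Oc$ has a fundamental domain inside $[-d,d]^d$, and its covolume satisfies $1\le\Delta\le(2d)^d$. Put $W=(16d^2)^d\Delta$ and $q=33d^4$.

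Call $A=\prod A_i\subset\mathbb R^d$ \emph{admissible} if each $A_i$ is a union of at most two open intervals of total length $\ell_i$, the diameter of $A_i$ is at most $d\ell_i$, and $\prod\ell_i=W$. We claim that there are $d^{O(d)}$ subsets of $\Oc/q\Oc$, each of size at least $W/(2\Delta)$, such that the reduction of $A\cap\Oc$ contains one of them for every admissible $A$.

Minkowski's theorem gives $0\ne\alpha\in\Oc$ with $|\alpha_i|\le\ell_i/(16d^2)$ for all $i$. Its norm is at most $\Delta$. There are at most $\Delta^2\zeta_K(2)\le\Delta^2\zeta(2)^d$ ideals of norm at most $\Delta$. Fix a generator for each principal one, and write $\alpha=u\alpha^0$, where $\alpha^0$ is such a generator and $u$ is a unit.

For $z\in\Oc$, form $A^\circ$ by rounding the endpoints in $(A-z)/\alpha$ inward to integers. The lattice $\alpha^{-1}\Oc=(\alpha^0)^{-1}\Oc$ consists of $\prod|\alpha_i|$ cosets of $\Oc$. Counting each coset by means of the fundamental domain gives
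\begin{equation}\label{count}
|\Oc\cap\alpha^0A^\circ|\ge\frac1\Delta\prod_i|\alpha_i|\Big(\frac{\ell_i}{|\alpha_i|}-4-4d\Big)\ge\frac W\Delta\Big(1-\frac1{2d}\Big)^d\ge\frac{W}{2\Delta}.
\end{equation}
Also $z+u(\Oc\cap\alpha^0A^\circ)\subset A\cap\Oc$. In particular $A\cap\Oc$ is nonempty, and we now choose $z$ in it. Then $A^\circ\subset\prod[-m_i,m_i]$, where $m_i=\lceil d\ell_i/|\alpha_i|\rceil$ and $\prod m_i\le X:=(2d)^dW$. There are at most $X^2\zeta(2)^d$ such vectors $(m_i)$, and at most $(3^dX)^4$ sets $A^\circ$ for each. Modulo $q$, the pair $(z,u)$ takes at most $q^{2d}$ values. So the reduction of $z+u(\Oc\cap\alpha^0A^\circ)$ has $d^{O(d)}$ possibilities. Reduction is injective on $A\cap\Oc$, because a difference of two of its points has norm at most $d^dW<q^d$. With (\ref{count}), this proves the claim.

Select each class of $\Oc/q\Oc$ independently with probability $\min\{1,C\Delta d\ln d/W\}$. For large $C$, with probability at least $3/4$ the selected classes meet all the subsets in the claim. Let $L=(W/\eps)^{1/d}\ge16d^2$. The cube $[0,L+L/d]^d$ contains at most $(L+L/d+2d)^d/\Delta\le e^2L^d/\Delta$ lattice points. By Markov's inequality, some set of at most $C'd\ln d/\eps$ points meets every admissible subset of this cube.

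Reduce this set modulo $L$, and consider a periodic box of volume $W$ in $(\mathbb R/L\mathbb Z)^d$. Represent each side of length at least $L/d$ by at most two intervals in $[0,L]$. Represent each shorter side by one interval in $[0,L+L/d]$. The product is admissible, so the box is met. Rescaling by $1/L$ completes the proof.
\end{proof}

Call an $n$-point set \emph{Latin} if each of its coordinate projections is $\{0,1/n,\dots,(n-1)/n\}$.

\begin{prop}
There is an absolute constant $C_*$ with the following property. Let $d\ge1$, $\eps,\delta\in(0,1/2]$ and $A=1/(\delta\eps)$. If $n\ge C_*d\,\delta^{-2}\eps^{-1}\ln A$ is a power of two, then some Latin $n$-point set $P$ satisfies $|P\cap B|\ge(1-\delta)n|B|$ for all periodic boxes with $|B|\ge\eps$.
\end{prop}

\begin{proof}
We use induction on $d$, for all $\eps$ and $\delta$ at once. Let $r=\lceil C_*A^{29}\rceil$, and let $G$ be the power of two in $[8Ad,16Ad)$. For large $C_*$, $G$ divides $n$. Shrink the sides of $B$ to half-open arcs with endpoints in $G^{-1}\mathbb Z$. The resulting box $B'$ has $|B'|\ge|B|-\delta\eps/4$. The lengths $t_i$ of the complements of its sides satisfy $\sum t_i\le\ln(2/\eps)\le A$.

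We shall split $[d]$ into classes and choose a Latin $n$-point set $P_c$ in the coordinates of each class $c$. Write $B'=\prod B_c$ and $E_c=P_c\cap B_c$. We need two properties:
\begin{itemize}
\item[(a)] $p:=\prod_c(|E_c|/n)\ge(1-\delta/2)|B|$;
\item[(b)] as $B$ varies, the tuple $(E_c)_c$ takes at most $(C_*A)^{Cd}$ values, with $C$ independent of $C_*$.
\end{itemize}
If $d\le r$, use singleton classes. Then $p=|B'|$, and there are at most $G^{2d}$ tuples.

If $d>r$, use $r$ nonempty classes of sizes $s_c\le2d/r$. Let $M$ be the power of two in $(d/(2A),d/A]$. Since $A\ge4$, we have $M\ge C_*s_cA^{24}\ln(A^{16})$. The induction hypothesis, with both parameters equal to $A^{-8}$, gives a Latin $M$-point set in the coordinates of $c$. Replace each of its points $x$ by the \emph{string} of points $x+(z/n)(1,\dots,1)$, $0\le z<n/M$. This gives a Latin set $P_c$.

Put $\tau_c=\sum_{i\in c}t_i$. The union bound gives $|E_c|/n\ge1-\tau_c\ge|B_c|-\tau_c^2$. Shortening each side by $1/M$ and counting whole strings gives $|E_c|/n\ge|B_c|-s_c/M-A^{-8}\ge|B_c|-2A^{-8}$. Together these imply $|E_c|/n\ge|B_c|-\sqrt2A^{-4}\tau_c$. Hence $p\ge|B'|-\sqrt2A^{-3}\ge|B'|-\delta\eps/4$, which gives (a).

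Divide each string into $G/M$ equal consecutive parts, and call a union of consecutive parts a \emph{segment}. Over all classes there are at most $rM(G/M)^2\le512rA^3d$ segments. The points excluded by the $i$th side form at most $t_iM+2$ segments. So $(E_c)_c$ is determined by an \emph{unordered} collection of at most $3d$ segments. There are at most $(512\,e\,rA^3/3)^{3d}$ such collections, which gives (b).

Now order each $P_c$ uniformly at random, independently, and concatenate the points that have the same index. The resulting set $P$ is Latin. Applying (\ref{hoef}) one class at a time gives $\E z^{|P\cap B'|}\le(1-p+pz)^n$. So Chernoff's bound holds:
$$
\Prob\big(|P\cap B'|\le(1-\delta/2)np\big)\le e^{-\delta^2n\eps/16}\le A^{-C_*d/16}.
$$
This event depends on $B$ only through $(E_c)_c$. By (b), a union bound succeeds once $C_*$ is a large absolute constant.
\end{proof}

\section{Covering by blocks}\label{cov}

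We first fix notation for this section and the next. Fix $\eta\in(0,1/5]$ and an integer $r$ with $(1-\eta)^r<\eta$. Let $\la_1\le10^{-4}\ln d$ be large. Asymptotic notation now refers to $\la_1\to\infty$, uniformly in $d$ and in the point set, and may depend on $\eta$. Put
$$
\la_{a+1}=\la_a^{1-\eta},\qquad M_1=\lceil\la_1^{2\eta}\rceil,\qquad M_a=\lceil\la_a^\eta\rceil\quad(a\ge2).
$$
We write $(\la,M)$ for any one of the pairs $(\la_a,M_a)$, $a\le r$, and set
$$
\La=e^\la,\qquad\gamma=\La^{-100},\qquad\beta=\gamma^5 .
$$
Then $M\le\sqrt\la$, $d\ge\La^{10000}$ and $\la_1=\La^{o(1)}$.

Let $c_0$ be a small absolute constant, chosen in Lemma~\ref{sieve}. Let $R=\lceil\la_1^3\rceil$, let $b$ be a multiple of $R$ in $[c_0d/(8r),c_0d/(4r)]$, and put $h=R/b$. A \emph{short block of color} $j\in[d]$ is a set $\{x:x_j\in[i/b,(i+1)/b)\}$. A \emph{long block} is defined in the same way with $h$ in place of $1/b$. Removing blocks of distinct colors from the torus leaves a periodic box.

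Fix a finite set $P$ in the torus. For $I\subset[d]$, let $\ka_I(p,q)$ be the proportion of colors in $I$ for which $p$ and $q$ lie in the same long block, and put $\ka=\ka_{[d]}$. We call $q$ a \emph{$t$-neighbor} of $p$ if $\ka(p,q)\ge t$. A pair is \emph{far} if $\ka<\beta$, \emph{close} if $\ka\ge1/(4M)$, and \emph{intermediate} otherwise.

A set $I$ is \emph{typical} if $|\ka_I-\ka|\le d^{-1/4}$ on $P\times P$. A \emph{sieve} is the random periodic box obtained from a typical set $I$ of size $1/h$ by removing an independent uniform long block of each color in $I$. Its volume is $\rho=(1-h)^{1/h}\in[1/4,1/e]$. Since $(1-2h^2)(1-h)^2\le1-2h\le(1-h)^2$, a sieve $U$ satisfies
\begin{equation}\label{pair}
\Prob(p\in U)=\rho,\qquad(1-2h)\rho^{2-\ka_I(p,q)}\le\Prob(p,q\in U)\le\rho^{2-\ka_I(p,q)}.
\end{equation}
Different sieves will always be independent and use disjoint sets of colors.

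\begin{defin}
A set $V\subset P$ is \emph{sparse} if $|V|\le\La d$ and each of its points has at most $\gamma^{-2}$ $\gamma$-neighbors in $V$. A \emph{system} on a sparse set $V$ is a family of nonempty colored subsets $e\subset V$, called \emph{edges}, with weights $0\le w(e)\le\La/d$, such that:
\begin{itemize}
\item edges of the same color are disjoint;
\item each edge has at most $\La$ points and lies in a short block of its color;
\item each edge is partitioned into \emph{pieces}, and points in different pieces of an edge are far.
\end{itemize}
The \emph{degree} of a point is the total weight of the edges containing it. The \emph{load} $w(j)$ is the total weight of the edges of color $j$.
\end{defin}

Degrees are at most $\La$ and loads are at most $\La^2$. The next lemma moves weight to edges with unusually many marked pieces. This lowers the loads and keeps the degrees of marked points up to a constant factor.

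\begin{lemma}\label{tilt}
Consider a system on $V$. Let $\xi_1,\dots,\xi_d$ be independent random subsets of $V$ such that $\xi_j$ lies in a long block of color $j$ and $\Prob(q\in\xi_j)\le\La/d$ for all $q$. Suppose each piece $\omega$ is \emph{marked} on an event of probability $\pi_\omega$ determined by $(\xi_j\cap\omega)_j$. Let $u\ge1$ and $k\in\mathbb N$ satisfy
$$
u^k\le\La,\qquad\pi_\omega\le1/u\ \text{ for all }\omega,\qquad4u\sum_{\omega\subset e}\pi_\omega\le k\ \text{ for all }e.
$$
Write $\deg^*_w(p)$ for the total $w$-weight of the edges in which $p$ lies in a marked piece. With probability at least $1-1/\La$ there are weights $0\le w'\le u^kw$, vanishing on edges with more than $k$ marked pieces, such that
$$
w'(j)\le\frac{w(j)}u+\frac1\La\quad\text{for all }j,\qquad
\deg^*_{w'}(p)\ge\frac14\deg^*_w(p)-\frac1\La\quad\text{for all but $d/\La$ points.}
$$
\end{lemma}

\begin{proof}
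If $|A|,|A'|\le2\La$ and $\ka<\gamma$ on $A\times A'$, then Lemma~\ref{covlem} gives
\begin{equation}\label{cv}
|\Cov(F,G)|\le16\La^2(\La\gamma+\La^2/d)\le\La^{-96}.
\end{equation}
Consider a function of the marks of one edge, with values in $[0,\La]$. Replace the marks one at a time by independent copies. Each replacement changes the expectation by the covariance of that mark with a function of the other marks. By (\ref{cv}), the total change is at most $\La^{-94}$.

Let $N_e$ be the number of marked pieces of $e$, and put
$$
Z_e=\prod_{\omega\subset e}\big(1+(u-1)\pi_\omega\big),\qquad w'(e)=w(e)\,u^{N_e-1}\mathbf 1_{\{N_e\le k\}}/Z_e .
$$

\emph{Loads.} For independent marks, $\E u^{N_e}=Z_e$. Hence $\E w'(j)\le w(j)/u+\La^{-92}$. For a fixed edge, at most $\La\gamma^{-2}$ edges of its color contain a $\gamma$-neighbor of one of its points. Applying (\ref{cv}) to all other pairs gives
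$$
\Var w'(j)\le\La^{-90}+\La^6\gamma^{-2}/d\le2\La^{-90}.
$$
So each color violates the required load bound with probability at most $\La^{-80}$.

\emph{Degrees.} Fix $p$. For $e\ni p$, let $\omega_e$ be the piece containing $p$, let $m_e$ be the indicator that it is marked, and let $N_e^-$ count the other marked pieces. Put $Y_e=u^{N_e^-}\mathbf 1_{\{N_e^-<k\}}/Z_e\le\La$. Then $\deg^*_{w'}(p)=\sum_{e\ni p}w(e)m_eY_e$. For independent marks, weighting by $u^{N_e^-}$ raises each marking probability to at most $u\pi_\omega$. Under the weighted law, Markov's inequality gives $N_e^-<k$ with probability at least $3/4$. Therefore
$$
\E Y_e\ge\frac{3/4}{1+(u-1)\pi_{\omega_e}}-\La^{-94}\ge\frac14 .
$$
Let $X=\sum_{e\ni p}w(e)m_e(Y_e-\E Y_e)$, so that $\deg^*_{w'}(p)\ge\frac14\deg^*_w(p)-|X|$. We have
$$
\E X^2=\sum_{e,e'\ni p}w(e)w(e')\Cov\big(Y_e,\ m_em_{e'}(Y_{e'}-\E Y_{e'})\big).
$$
Estimate (\ref{cv}) applies with $A=e\setminus\omega_e$ and $A'=\omega_e\cup e'$, unless some $q\in e\setminus\omega_e$ is a $\gamma$-neighbor of a point of $e'$. For fixed $e'$ there are at most $\La\gamma^{-2}$ such points $q$. Each is far from $p$, so it shares at most $\beta d$ edges with $p$. The exceptional edges $e$ thus have total weight at most $\La^2\gamma^3$. It follows that $\E X^2\le\La^{-92}+\La^5\gamma^3\le\La^{-90}$.

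Finally, set $w'=0$ on the colors that violate the load bound. This lowers $\deg^*_{w'}(p)$ by at most $\La^{-78}$ in expectation. So $p$ violates the degree bound with probability at most $\La^{-40}$. Since $|V|\le\La d$, Markov's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{nibble}
Consider a system on $V$ with $|V|\le\la^2d$, weights at most $\sqrt\La/d$ and degrees at least $1$. Suppose each edge has at most $\la/20$ pieces and each piece has at most $f$ points, where $1\le f\le\La$. If all loads are at most $1/L$, where $L=3\ln(256f)$, then some edges of distinct colors cover all but $2d/\la^3$ points of $V$.
\end{lemma}

\begin{proof}
We describe one round, starting with at most $k$ pieces in each edge. Split the colors into two sets $J,J'$ so that every point has degree at least $1/3$ in each. A random split works by Chernoff's bound. For each $j\in J$ independently, let $\xi_j$ be the edge $e$ of color $j$ with probability $Lw(e)$, and empty otherwise. Let the other $\xi_j$ be empty. A point stays uncovered with probability at most $e^{-L/3}=1/(256f)$.

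Mark a piece of an edge with color in $J'$ if it contains an uncovered point. Then $\pi_\omega\le1/256$. So Lemma~\ref{tilt} applies to these edges with $u=32$ and with $\lceil k/2\rceil$ in place of $k$. Choose an outcome for which its conclusion holds and at most half of the points are uncovered. Set aside the at most $d/\La$ exceptional points. Restrict the edges of positive $w'$-weight to the other uncovered points, and give them the weights $16w'$. The new degrees are at least $16(1/12-1/\La)\ge1$. The new loads are at most $16(1/(32L)+1/\La)\le1/L$. Each edge now has at most $\lceil k/2\rceil$ pieces.

Run $s=\lceil5\log_2\la\rceil$ rounds. In total the weights grow by a factor of at most $32^{\la/20}512^s\le\La^{1/4}$. Thus $Lw(e)\le\La/d$ throughout, and every round is legitimate. At most $2^{-s}\la^2d+sd/\La\le2d/\la^3$ points remain uncovered.
\end{proof}

Large pieces make Lemma~\ref{nibble} more expensive. We compensate by showing that, under sieving, a set of mutually close points tends either to vanish or to keep far more than its expected share.

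\begin{lemma}\label{sieve}
Let $H$ be the intersection of $\lfloor\la/4\rfloor$ sieves, and let $J\subset[d]$ with $|J|\ge b/c_0$. Let $V$ be a sparse set with $|V||H|\le\la b/100$. Assume that for each $p\in V$ and at least $4/5$ of the colors $j\in J$, no point of $V$ in the short block of color $j$ containing $p$ is intermediate to $p$. Then, with probability $1-o(1)$, all but $o(d)$ points of $V\cap H$ can be covered by short blocks with distinct colors from $J$.
\end{lemma}

\begin{proof}
Call $j\in J$ \emph{clean} for $p$ if it has the assumed property and, in addition, that block contains no point of $V$ which is far from $p$ but shares with $p$ a close point in $V$. The additional condition excludes at most $\gamma^{-4}\beta d=\gamma d$ colors. So at least $3/4$ of the colors in $J$ are clean for $p$.

In each short block of color $j\in J$, keep the points for which $j$ is clean. Among these, closeness is an equivalence relation, and inequivalent points are far. Split them into as few edges as possible of size at most $D=\lceil\la/(100|H|)\rceil\le\sqrt\La$. The pieces are the equivalence classes within each edge. Each color has at most $b+|V|/D\le2b$ edges. With weights $1/|J|$ we obtain a system with degrees in $[3/4,1]$ and loads at most $2c_0$.

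Let $\omega'$ be a nonempty subset of a piece, let $U$ be one sieve, and put $Z=|\omega'\cap U|/(\rho|\omega'|)$. Then $\E Z=1$ and $Z\le4$, and (\ref{pair}) gives $\Var Z\ge1/(8M)$. Hence
$$
\E\sqrt Z=1-\tfrac12\E(\sqrt Z-1)^2\le1-\tfrac1{18}\Var Z\le1-\frac1{144M}.
$$
Put $n_\omega=|\omega\cap H|$. Applying the sieves one after another gives $\E\sqrt{n_\omega}\le e^{-c\sqrt\la}\sqrt{\E n_\omega}$. Call $\omega$ \emph{rich} if $n_\omega\ge\la^{10}\E n_\omega$. Then
$$
\E\big(n_\omega\mathbf 1_{\{\omega\text{ is not rich}\}}\big)\le\la^5\sqrt{\E n_\omega}\ \E\sqrt{n_\omega}\le\la^5e^{-c\sqrt\la}\,\E n_\omega .
$$
Sum this over the pieces with weights $1/|J|$, and use Markov's inequality. With probability $1-o(1)$, we have $|V\cap H|\le\la^2d$, and all but $o(d)$ points of $V\cap H$ receive degree at least $1/2$ from rich pieces.

For each integer $t\ge0$ with $2^t\le D$, mark the rich pieces with $2^t\le n_\omega<2^{t+1}$. There are at most $\la$ such $t$. By Markov's inequality, $\pi_\omega\le\la^{-10}$ and $\sum_{\omega\subset e}\pi_\omega\le2^{-t}D|H|\le2^{-t}\la/90$. So Lemma~\ref{tilt} applies to the removed long blocks, with
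$$
u_t=\min\{2^{t/2},\la^{10}\},\qquad k_t=\lceil\la/(22u_t)\rceil\le\la/20,\qquad u_t^{k_t}\le\La^{1/10}.
$$
With probability $1-o(1)$ it succeeds for all $t$, giving weights $w_t$. Then all but $o(d)$ points $p\in V\cap H$ satisfy $\sum_t\deg^*_{w_t}(p)\ge1/9$, where each degree refers to its own marking.

Let $\theta_t=1/((t+1)(t+2))$, so that $\sum\theta_t\le1$. Assign each such $p$ to an index $t$ with $\deg^*_{w_t}(p)\ge\theta_t/9$. Give each color independently to at most one index, to $t$ with probability $\theta_t$. By Chernoff's bound, for some outcome every point assigned to $t$ keeps degree at least $\theta_t^2/18$ from the colors given to $t$.

For each $t$, take the edges of these colors with positive $w_t$-weight. Keep only their marked pieces, restricted to the points assigned to $t$, and use the weights $18\theta_t^{-2}w_t\le\sqrt\La/d$. The degrees are at least $1$, and the pieces have at most $f=2^{t+1}$ points. The loads are at most
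$$
18\theta_t^{-2}\Big(\frac{2c_0}{u_t}+\frac1\La\Big)\le\frac1{3\ln(256f)}
$$
if $c_0$ is small, because $(t+9)^5/u_t$ is bounded by an absolute constant for $t\le\la$. Apply Lemma~\ref{nibble} for each $t$, and replace each chosen edge by its short block.
\end{proof}

\section{The lower bound on the torus}\label{low}

It remains to eliminate intermediate pairs. A sieve thins them at almost the same rate as unrelated pairs, whereas a slab through their common block keeps them together. We interpolate between these two ways of losing volume.

Fix a set $J$ of colors and put $\sigma=\rho^{\lceil1200\la\rceil}$, so that $d^{-1/4}\le\sigma\le\La^{-1200}$. For $1\le l\le M$, let $U_l$ be an intersection of $\lceil1200\la\rceil$ sieves with colors outside $J$. Let $S_l$ be the slab defined by a uniform color $i_l\in J$ and a uniformly placed arc of length $\sigma$. Let $m$ be uniform in $\{0,\dots,M-1\}$. All choices are independent. Put
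$$
G=S_1\cap\dots\cap S_m\cap U_{m+1}\cap\dots\cap U_M .
$$
Each point lies in $G$ with probability $\sigma^M$. If the $i_l$ are distinct, then $G$ is a periodic box of volume $\sigma^M$.

Given $X\subset P$, put $Y_l=X\cap S_1\cap\dots\cap S_l$ for $0\le l\le M$. A point of $Y_l$ is \emph{$l$-crowded} if it has at least $\sigma^{l-M-1/2}$ $\beta$-neighbors in $Y_l$. We sort the points $p\in X\cap G$ into three kinds.
\begin{itemize}
\item $p$ is \emph{crowded} if it is $l$-crowded for some $l\le m$, or has more than $\gamma^{-2}$ $\gamma$-neighbors in $X\cap G$.
\item $p$ is \emph{bad} if it is not crowded and, for more than $1/8$ of the colors in $J$, its short block contains a point of $X\cap G$ intermediate to $p$.
\item $p$ is \emph{good} otherwise.
\end{itemize}

\begin{lemma}\label{bad}
The expected number of bad points is at most $24\,\sigma^M|X|/M$.
\end{lemma}

\begin{proof}
Fix $p\in X$ and condition on $p\in G$. The unused slabs and sieves do not affect whether $p$ is bad, so we may condition on $p$ lying in all $S_l$ and $U_l$. These remain independent, and $m$ and the $i_l$ remain uniform. Let $F_l(j)$ be the number of $\beta$-neighbors of $p$ in $Y_l$ that lie in its short block of color $j$.

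By (\ref{pair}), a point intermediate to $p$ lies in $U_{m+1}\cap\dots\cap U_M$ with conditional probability at most $\sigma^{M-m-1/3}$. So if $F_m(j)<\sigma^{m-M+1/2}$, the block of color $j$ contains such a point of $X\cap G$ with probability at most $\sigma^{1/6}$.

Let $E_l(j)$ be the event that $F_l(j)\ge\sigma^{l-M+1/2}$ and that $p$ is not $l'$-crowded for any $l'\le l$. It is determined by $S_1,\dots,S_l$. Given these slabs and $i_{l+1}$, the slab $S_{l+1}$ contains the short block of $p$ of color $i_{l+1}$ with probability at least $1/2$. If it does and $E_l(i_{l+1})$ holds, then $l+1$ is the first index at which $p$ is crowded. There is at most one first index, so
$$
\sum_{l=0}^{M-1}\frac1{|J|}\sum_{j\in J}\Prob(E_l(j))=\sum_{l=0}^{M-1}\Prob(E_l(i_{l+1}))\le2 .
$$
Thus, for a uniform $j\in J$, the probability that $p$ is not crowded and has an intermediate point in its block of color $j$ is at most $2/M+\sigma^{1/6}\le3/M$. Markov's inequality completes the proof.
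\end{proof}

\begin{lemma}\label{crowd}
Suppose that $|X\cap G|\le\La d$ and $|Y_l|\le\La d\,\sigma^{l-M}$ for all $l<M$. Let $M+1$ disjoint typical sets of $\lceil d/\La\rceil$ colors each be given. Then all but $o(d)$ crowded points can be covered by long blocks with distinct colors from these sets.
\end{lemma}

\begin{proof}
Attach one typical set $I$ to each of the sets $Y=Y_0,\dots,Y_{M-1},X\cap G$. If $Y$ is nonempty, then for each $j\in I$ choose an independent uniform point of $Y$ and take its long block of color $j$. A point $p$ is missed by these blocks with probability at most
$$
\exp\Big(-\frac{|I|}{|Y|}\sum_{q\in Y}\ka_I(p,q)\Big).
$$
We have $\ka_I\ge\ka/2$ for $\beta$-neighbors, and $\beta\sigma^{-1/2}\ge\gamma^{-1}=\La^{100}$. So for a crowded $p$, one of the sets $Y$ satisfies $|Y|^{-1}\sum_q\ka_I(p,q)\ge\La^{99}/(2d)$. The expected number of missed crowded points is therefore at most $\La d\,e^{-\La}=o(d)$.
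\end{proof}

The bad points are still too many to exclude one by one. We treat them by the same construction with the next, smaller value of $\la$.

\begin{prop}\label{lowprop}
There are $c_1,C_1>0$ depending only on $\eta$ such that, for large $\la_1\le10^{-4}\ln d$, the following holds with some $v\ge\exp(-C_1\la_1^{1+2\eta})$. Every set $P$ of at most $c_1\la_1d/v$ points satisfies $\wt\disp(P)\ge c_1v$.
\end{prop}

\begin{proof}
A subscript $a$ indicates the parameters $(\la_a,M_a)$. Put
$$
v_a=\sigma_a^{M_a}\rho^{\lfloor\la_a/4\rfloor},\qquad v=v_1\cdots v_r .
$$
Then $\ln(1/v)=O(\la_1^{1+2\eta})$. Also $\ln(1/(v_{a+1}\cdots v_r))=O(\la_a^{1-\eta^2})=o(\la_a)$. Choosing $c_1$ small, we may assume $|P|v\le\la_1b/1000$. In particular $|P|\le\exp(\ln^2d)$.

\emph{Allocating the colors.} Choose disjoint sets of colors at random, one for each sieve used below and $M_a+1$ for each application of Lemma~\ref{crowd}. Each has at least $d^{0.9}$ elements, and their total size is $o(d)$. By (\ref{hoef}) and a union bound over $P\times P$, we can fix a choice in which all are typical. From the remaining colors take disjoint sets $J_1,\dots,J_r$ of size $\lfloor d/(2r)\rfloor$. At least $d/3$ colors are left as spares.

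\emph{The random box.} For each $a\le r$ independently, let $G_a$ be the random set constructed above from $J_a$, and let $H_a$ be an intersection of $\lfloor\la_a/4\rfloor$ further sieves. Put $B=\bigcap_a(G_a\cap H_a)$ and $X_1=P$. Having defined $X_a$, classify the points of $X_a\cap G_a$ and set
$$
X_{a+1}=\{\text{bad points}\}\cap H_a,\qquad V_a=\{\text{good points}\}\cap\bigcap_{a'>a}(G_{a'}\cap H_{a'}).
$$
Note that $V_a$ is independent of $H_a$. Every point of $P\cap B$ is crowded at some stage, or lies in some $V_a\cap H_a$, or lies in $X_{r+1}$.

For $2\le a\le r+1$ we have $M_1\cdots M_{a-1}\ge\la_1^{1+\eta}/\la_a$. So Lemma~\ref{bad} gives
\begin{equation}\label{mass}
v_a\cdots v_r\,\E|X_a|=O(\la_ab\,\la_1^{-\eta})\qquad(2\le a\le r+1).
\end{equation}
For $a=1$ the left side is at most $\la_1b/1000$. For $a\le r$ it bounds $|H_a|\,\E|V_a|$. It also follows that $\sigma_a^{M_a}\E|X_a|\le\La_a^{0.4}d$. By the choice of $r$, (\ref{mass}) gives $\E|X_{r+1}|=o(d)$. Hence, with probability at least $9/10-o(1)$, all of the following hold:
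\begin{itemize}
\item the slab colors are distinct, so $B$ is a periodic box of volume $v$;
\item the size assumptions of Lemma~\ref{crowd} hold at every stage;
\item $|V_a||H_a|\le\la_ab/100$ for all $a\le r$, and $|X_{r+1}|=o(d)$.
\end{itemize}
Condition on everything except $H_a$. If the bound on $|V_a|$ holds, then $V_a$ is sparse and Lemma~\ref{sieve} applies, with $J$ equal to $J_a$ minus its slab colors. So we can fix an outcome for which the listed properties hold and the conclusion of Lemma~\ref{sieve} holds for every $a$.

\emph{Emptying the box.} Remove from $B$ the short blocks given by Lemma~\ref{sieve} and the long blocks given by Lemma~\ref{crowd}. Their colors are distinct and do not occur in the definition of $B$, so the result is a periodic box. The short blocks multiply the volume by at least $(1-1/b)^d$, which is bounded below in terms of $\eta$. The long blocks multiply it by $1-o(1)$, since $\sum_a(M_a+1)\lceil d/\La_a\rceil h=o(1)$. Only $o(d)$ points of $P$ remain. Exclude each of them by deleting a single point from the circle of its own spare color. This does not change the volume.
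\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{torus}]
Choose $\eta$ with $1/(1+2\eta)\ge\theta$, and put
$$
\la_1=\min\Big\{10^{-4}\ln(d-1),\ \Big(\frac{\ln(1/\eps)}{2C_1}\Big)^{1/(1+2\eta)}\Big\}.
$$
If $\la_1$ is below a large constant depending on $\theta$, the claim follows from Ullrich's bound in (\ref{oldtor}). Otherwise take $v\ge\sqrt\eps$ from Proposition~\ref{lowprop} in dimension $d-1$, and let $q=\lfloor c_1v/(2\eps)\rfloor\ge c_1v/(4\eps)$.

Suppose $|P|\le qc_1\la_1(d-1)/v$. Divide the last coordinate into $q$ equal arcs. One of the resulting slabs contains at most $|P|/q$ points. Applying the proposition to their projection gives $\wt\disp(P)\ge c_1v/q\ge2\eps$. Therefore $\wt N(\eps,d)\ge c_1^2\la_1(d-1)/(4\eps)$, as required.
\end{proof}

\end{document}
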